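\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\sm}{\setminus}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}

\title[The complexity of global linkedness]{The complexity of global linkedness for generic frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every fixed $d\geq 4$, deciding whether a pair of vertices is globally linked in a graph in $\bR^d$ is complete for the universal theory of the reals, and that a pair can be globally linked in $\bR^d$ but not in $\bC^d$. The proof uses partially shared equilibrium stresses to impose prescribed linear equations on equivalent generic frameworks. We also show that computing the realisation number of a minimally rigid graph is \#P-hard in every dimension $d\geq 2$.
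\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} $(G,p)$ in $\bR^d$ consists of a finite simple graph $G=(V,E)$ and a \emph{realisation} $p:V\to\bR^d$. It is \emph{generic} if its coordinates are algebraically independent over $\bQ$. Two realisations of $G$ are \emph{equivalent} if they give each edge the same length. A pair of vertices $\{u,v\}$ is \emph{globally linked in $G$ in $\bR^d$} if $\|p(u)-p(v)\|^2=\|q(u)-q(v)\|^2$ whenever $p$ is generic and $q$ is equivalent to $p$. The graph is \emph{globally rigid} if all of its pairs are globally linked. The same definitions apply in $\bC^d$, with $\|x\|^2=\sum x_i^2$.

Uniqueness questions for individual frameworks are NP-hard \cite{Sax}, and genericity is the standard way to escape this. It succeeds for global rigidity. Connelly \cite{Con} and Gortler, Healy and Thurston \cite{GHT} characterised globally rigid graphs by the rank of a stress matrix, which gives a randomised polynomial time algorithm in every dimension.

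The corresponding problem for a single pair was introduced by Jackson, Jord\'an and Szabadka \cite{JJS}. Jord\'an and Tanigawa \cite{JT} recently solved it in the plane. They obtained a combinatorial characterisation and an efficient algorithm, and showed that global linkedness in $\bR^2$ and in $\bC^2$ coincide. They also dealt with body-bar graphs in all dimensions. For general graphs in higher dimensions, Garamv\"olgyi \cite{Gar} gave a sufficient condition in terms of stresses and conjectured that it is necessary. This would have extended the algorithm of \cite{GHT} to pairs. To our knowledge, no hardness result was known in any dimension.

We determine the complexity of the problem for all $d\geq4$. Recall that $\exists\bR$ is the class of problems which reduce in polynomial time to deciding existential sentences over the reals. Their complements form the class $\forall\bR$, which contains coNP.

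\begin{thm}\label{thm:main}
For every fixed $d\geq 4$, it is $\forall\bR$-complete to decide whether a given pair of vertices is globally linked in a given graph in $\bR^d$.
\end{thm}

In particular, no criterion which can be tested in randomised polynomial time characterises these pairs, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Most of the work goes into the following construction. Coefficients and exponents of polynomials are written in unary throughout.

\begin{thm}\label{thm:poly}
Fix $d\geq 4$. Given a nonzero polynomial $P$ with integer coefficients, we can construct in polynomial time a graph $G$ and vertices $x_1,x_2$ such that $\{x_1,x_2\}$ is globally linked in $G$ in $\bR^d$ if and only if $P$ is nonnegative at every real point. The pair $\{x_1,x_2\}$ is never globally linked in $G$ in $\bC^d$.
\end{thm}

Taking $P=1$ shows that real and complex global linkedness differ for every $d\geq4$.

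We also consider the number of equivalent realisations. For a rigid graph $G$, the \emph{realisation number} $c_d(G)$ is the number of congruence classes of realisations in $\bC^d$ which are equivalent to a generic one. Jackson and Owen \cite{JO} asked whether $c_2(G)$ can be determined efficiently. An exponential time recursion for minimally rigid graphs in the plane is given in \cite{CGGKLS}, and recent results in higher dimensions can be found in \cite{DNS}.

\begin{thm}\label{thm:count}
For every fixed $d\geq2$, computing $c_d(G)$ for graphs $G$ which are minimally rigid in $\bR^d$ is \#P-hard under Turing reductions.
\end{thm}

Our reductions rely on three known results. The first comes from the realisability problem for simple order types.

\begin{thm}[Mn\"ev and Shor, see \cite{Mat}]\label{thm:strict}
It is $\exists\bR$-complete to decide whether a system $f_1>0,\dots,f_m>0$ has a real solution, where the $f_i$ are quadratic polynomials with coefficients in $\{0,\pm1\}$.
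\end{thm}

\begin{thm}[\cite{Koi}]\label{thm:dim}
The problem of deciding whether a semialgebraic set, given by polynomials with integer coefficients, has dimension at least a given integer belongs to $\exists\bR$.
\end{thm}

\begin{thm}[\cite{DL}]\label{thm:match}
Counting the perfect matchings of a cubic bipartite graph is \#P-complete.
\end{thm}

Our approach resembles an idea from the characterisation of global rigidity on the cylinder by Jackson and Nixon \cite{JN}. In their setting, equivalent generic frameworks are only known to share one part of an equilibrium stress. They show that this part still forces a linear relation between the two frameworks. They then treat the relation as a side constraint in a simpler problem, which they finish on a circle. We find a similar partial sharing in complete bipartite frameworks, and use it to create linear side constraints of our choice. The plan of computing with linkages goes back to Kempe, see \cite{KM}. His linkages depend on special bar lengths, which are not available in a generic framework.

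Section \ref{sec:stress} describes the partially shared stress, and Section \ref{sec:linear} uses it to impose systems of linear equations. In Section \ref{sec:linked} we apply such a system to five vertices moving on circles and deduce Theorems \ref{thm:main} and \ref{thm:poly}. The main technical difficulty is to use one generic coefficient in arbitrarily many equations without creating unwanted constraints. This is overcome in Section \ref{sec:tap}. Theorem \ref{thm:count} is proved in Section \ref{sec:count}. It also uses vertices on circles, but is independent of the earlier sections.

\section{Partially shared stresses}\label{sec:stress}

We assume that $d\geq4$ in Sections \ref{sec:stress}--\ref{sec:tap}. Given two realisations $p,q$ and any two vertices $u,v$, we put
\[
\Delta(uv)=\|q(u)-q(v)\|^2-\|p(u)-p(v)\|^2 .
\]
An \emph{equilibrium stress} of $(G,p)$ is a map $\omega:E\to\bR$ such that $\sum_{u}\omega_{uv}(p(u)-p(v))=0$ for each vertex $v$, where $\omega_{uv}=0$ for $uv\notin E$. These maps form the cokernel of the \emph{rigidity matrix}, which is half the Jacobian of the map sending $p$ to its squared edge lengths.

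We will work with convergent sequences of realisations, indexed by $\nu$, and will discard finitely many terms without comment. The next three facts follow from the implicit function theorem. In each of them $p^0$ is generic.
\begin{enumerate}
\item[(F1)] If $(G,p^0)$ has no nonzero equilibrium stress, then any sequence of edge lengths converging to those of $p^0$ is attained by realisations converging to $p^0$.
\item[(F2)] Suppose that at most $d$ vertices have positions converging to those in $p^0$. If we prescribe distances from them to a further vertex $u$, converging to the distances in $p^0$, then these are attained by positions of $u$ converging to $p^0(u)$.
\item[(F3)] If two sequences of realisations of at most $d$ vertices are termwise congruent and both converge to $p^0$, then they are related by isometries converging to the identity.
\end{enumerate}

A \emph{coupling} is a complete bipartite graph with classes $A=\{a_1,\dots,a_{d+2}\}$ and $B$, where $|B|=d+1$. When $p$ is generic there is a nonzero vector $\alpha=\alpha(p)$, unique up to scaling, with $\sum\alpha_i=0$ and $\sum\alpha_ip(a_i)=0$. We take its entries to be the signed maximal minors of the matrix with columns $\hat p(a_i)=(p(a_i),1)$. They are all nonzero. We call $-\alpha_i/\alpha_j$ the \emph{gain} from $a_i$ to $a_j$.

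\begin{lem}\label{lem:shared}
Let $p,q$ be equivalent realisations of a graph which contains a coupling, and suppose that $p$ is generic. Then $\sum\alpha_iq(a_i)=0$, and every vertex $x$ satisfies
\begin{equation}\label{eq:shared}
\sum_{i=1}^{d+2}\alpha_i\Delta(a_ix)=0 .
\end{equation}
\end{lem}

\begin{proof}
For $a,a'\in A$ and $b,b'\in B$, the product $(p(a)-p(a'))\cdot(p(b)-p(b'))$ is a linear combination of four squared edge lengths, so it takes the same value for $q$. The matrix of these products has rank $d$, and hence $q(B)$ affinely spans $\bR^d$. Since $\sum\alpha_i=0$, we also have
\[
\sum\alpha_iq(a_i)\cdot(q(b)-q(b'))=\sum\alpha_ip(a_i)\cdot(p(b)-p(b'))=0 .
\]
Thus $\sum\alpha_iq(a_i)=0$. It follows that neither $\sum\alpha_i\|p(a_i)-y\|^2$ nor $\sum\alpha_i\|q(a_i)-y\|^2$ depends on $y\in\bR^d$. The left side of (\ref{eq:shared}) is therefore independent of $x$, and it vanishes when $x\in B$.
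\end{proof}

If we join a further vertex $x$ to all of $A$, then $p$ acquires a stress $\alpha\otimes\beta$, where $\beta$ is an affine dependence of $p(B\cup\{x\})$. Lemma \ref{lem:shared} says that $q$ acquires a stress $\alpha\otimes\beta'$ with the same first factor. This is our counterpart of the stresses $(\omega,\lambda)$ and $(\omega,\lambda')$ in \cite{JN}.

We next show that (\ref{eq:shared}) is the only local restriction when few vertices are involved. The stress calculation follows the method of Bolker and Roth \cite{BR} and Whiteley \cite{Whi}.

\begin{lem}\label{lem:free}
Let $C$ be a coupling and $X$ be a set of further vertices. Let $D$ be a set of pairs, each contained in $A$ or in $X$, which together cover at most four vertices. Suppose that $|X|+|D|\leq4$. Let $p^0$ and $p^\nu\to p^0$ be generic realisations of $V(C)\cup X$. Suppose that numbers $\delta^\nu(e)\to0$ are given for $e\in D$ and for $e=a_ix$ with $x\in X$, and that
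\[
\sum_i\alpha_i(p^\nu)\,\delta^\nu(a_ix)=0\quad\text{for all }x\in X.
\]
Then there are realisations $q^\nu\to p^0$, equivalent to $p^\nu$ on $C$, with $\Delta(e)=\delta^\nu(e)$ for all these pairs $e$.
\end{lem}

\begin{proof}
Form a graph $J$ from $C$ by adding $D$ and all edges $a_ix$ with $i\geq2$ and $x\in X$. It suffices to show that $(J,p^0)$ has no nonzero equilibrium stress. Indeed, (F1) then gives the required values on the edges of $J$, and Lemma \ref{lem:shared} gives them on the pairs $a_1x$.

Write $\hat v=(p^0(v),1)$ and regard it as a linear form in $d+1$ variables. We claim that the quadratic forms $\hat v^2$, for $v\in V(J)$, and $\hat u\hat v$, for $uv\in D$, are linearly independent. Those which involve only vertices covered by $D$ are independent, since they are distinct monomials in independent linear forms. The total number of forms is at most
\begin{equation}\label{eq:room}
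(2d+3)+4\leq\binom{d+2}{2}.
\end{equation}
Squares of linear forms span the space of quadratic forms, so genericity allows us to add the remaining squares one at a time. This proves the claim.

Let $\omega$ be an equilibrium stress and put $\rho_v=\sum_u\omega_{uv}$. Then $\sum_u\omega_{uv}\hat u=\rho_v\hat v$ for each $v$. Multiply this equation by $\hat v$, and subtract the sum over $B\cup X$ from the sum over $A$. The edges between the two sides cancel, leaving
\[
\sum_{uv\in D}\pm2\omega_{uv}\hat u\hat v=\sum_{v\in A}\rho_v\hat v^2-\sum_{v\in B\cup X}\rho_v\hat v^2 .
\]
By the claim, $\omega$ vanishes on $D$ and every $\rho_v$ is zero. Equilibrium at $b\in B\cup X$ now gives $\omega_{a_ib}=\lambda_b\alpha_i$ for some scalar $\lambda_b$. We have $\lambda_x=0$ for $x\in X$, because $a_1x\notin E(J)$. Equilibrium at $a_1$ then gives $\sum_{b\in B}\lambda_b\hat b=0$. These $d+1$ vectors are independent, so $\omega=0$.
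\end{proof}

\section{Linear side constraints}\label{sec:linear}

Let $H$ be a graph with a set $T$ of \emph{terminal} vertices. Let $\E$ be a system of homogeneous linear equations in the quantities $\Delta(uv)$, $u,v\in T$, whose coefficients are rational functions of $p$.

We say that $H$ is \emph{extendable} at a realisation $p^0$ if the following holds. Whenever $p^\nu\to p^0$ are generic, $q^\nu:T\to\bR^d$ converge to $p^0|_T$, and each pair $(p^\nu,q^\nu)$ satisfies $\E$, the maps $q^\nu$ extend to realisations of $H$ which are equivalent to $p^\nu$ and converge to $p^0$. We call $H$ a \emph{gadget} for $\E$ if
\begin{enumerate}
\item[(G1)] $\E$ holds whenever $p$ is generic and $q$ is equivalent to $p$, and
\item[(G2)] $H$ is extendable at every generic realisation.
\end{enumerate}
When we attach a gadget to a graph, its non-terminal vertices are always new.

\begin{lem}\label{lem:small}
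There are gadgets of the following kinds, each containing a coupling $C$ whose vertices are labelled as above.
\begin{enumerate}
\item[(a)] An \emph{adder}, with terminals $a_1,a_2,a_3$ and $x\notin V(C)$, for the equation $\sum_{i=1}^3\alpha_i\Delta(a_ix)=0$.
\item[(b)] A \emph{relay} $R(a_1,a_2;X)$, with terminals $\{a_1,a_2\}\cup X$, for the equations $\Delta(a_2x)=\gamma\Delta(a_1x)$, $x\in X$. Here $X$ is disjoint from $V(C)$, $|X|\leq3$, and $\gamma$ is the gain from $a_1$ to $a_2$.
\end{enumerate}
The relay $R(a_1,a_2;\emptyset)$ is $C$ itself.
\end{lem}

\begin{proof}
For (a), join $x$ to $a_4,\dots,a_{d+2}$. For (b) with $|X|\leq2$, join each vertex of $X$ to $a_3,\dots,a_{d+2}$. In both cases (G1) follows from Lemma \ref{lem:shared}.

To obtain (G2) we use Lemma \ref{lem:free}, with $X=\{x\}$ in (a). Let $D$ consist of all pairs of terminals which lie within $A$ or within $X$. Then $|X|+|D|\leq4$. Prescribe zero on the added edges and the given values of $\Delta$ on pairs of terminals. We obtain equivalent realisations in which all distances between terminals are correct, and (F3) moves the terminals to their given positions.

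Now let $|X|=3$. For each $x\in X$, add a vertex $x^*$ joined to $a_3,\dots,a_{d+2}$ and attach a relay $R(x,x^*;\{a_1,a_2\})$, with gain $\gamma_x$ say. These relays give $\Delta(a_ix^*)=\gamma_x\Delta(a_ix)$ for $i=1,2$. Lemma \ref{lem:shared}, applied to $x^*$, then gives (G1). For (G2), apply Lemma \ref{lem:free} to the three vertices $x^*$ with $D=\{a_1a_2\}$. Prescribe the values $\gamma_x\Delta(a_ix)$ on $a_ix^*$ for $i=1,2$, zero on the added edges, and the given value on $a_1a_2$. Move $a_1,a_2$ into place by (F3). The terminals of the three smaller relays now satisfy their equations, so we can extend over these relays.
\end{proof}

The bound $|X|\leq3$ lets us use each gain only three times. The next lemma removes this limit. We postpone its proof to Section \ref{sec:tap} and first show how it is used.

\begin{lem}\label{lem:tap}
Let $C$ be a coupling and $x\notin V(C)$. There is a gadget which contains $C$ and has terminal set $V(C)\cup\{x\}$, for the equations
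\[
\Delta(e)=0\quad(e\in E(C)),\qquad \alpha_1\Delta(a_1x)+\alpha_2\Delta(a_2x)=0 .
\]
\end{lem}

We call this gadget a \emph{tap} at $x$. By symmetry, any two vertices of $A$ can play the roles of $a_1,a_2$. All vertices of $C$ are terminals, so we can attach any number of taps to the same coupling and extend over them separately.

\begin{thm}\label{thm:linear}
Let $\E$ be a system of homogeneous linear equations in unknowns $y_{ij}$, $1\leq i<j\leq h$, with coefficients in $\bZ[z_1,\dots,z_n]$, where $n\geq2$. We can construct in polynomial time a graph $H$, with terminals $x_1,\dots,x_h$ and further vertices $v_1,\dots,v_n$, for which there are nonzero rational functions $g_i(p)$ and $z_l(p)$ over $\bQ$ with the following properties.
\begin{enumerate}
\item[(a)] $H$ is a gadget for $\E$, where $y_{ij}=g_ig_j\Delta(x_ix_j)$ and $z_l=z_l(p)$.
\item[(b)] Of these functions, only $z_l$ depends on $p(v_l)$. When the other vertices are generic, $z_l$ is a quotient of two affine functions of $p(v_l)$ with linearly independent linear parts.
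\item[(c)] $H$ is extendable at every realisation whose restrictions to $V(H)-v_{n-1}$ and $V(H)-v_n$ are both generic.
\end{enumerate}
\end{thm}

\begin{proof}
We grow an auxiliary tree with root $w$, whose purpose is to cancel unwanted gains. Each vertex $u\neq w$ of the tree lies, together with its parent $u^+$, in the class $A$ of a specified coupling. Unless we say otherwise, this is a new coupling $R(u,u^+;\emptyset)$. Put $g_w=1$ and $g_u=\gamma g_{u^+}$, where $\gamma$ is the gain from $u$ to $u^+$. For tree vertices $u,v$, write
\[
\val{uv}=g_ug_v\Delta(uv).
\]
A tap on the coupling of $u$, at any tree vertex $x$ outside this coupling, imposes
\begin{equation}\label{eq:step}
\val{ux}=\val{u^+x}.
\end{equation}
In particular, if $u,r$ are distinct children of $w$ and $m$ is a child of $u$, then three taps impose
\begin{equation}\label{eq:chain}
\val{mw}=\val{mr}=\val{ur}=\val{wr}.
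\end{equation}

Initially the children of $w$ are $x_1,\dots,x_h$ and new vertices $o_1,\dots,o_n$. Put $g_i=g_{x_i}$. For each $l$, attach a second coupling $C_l=R(w,o_l;\emptyset)$ and let $v_l$ be its vertex $a_{d+2}$. Let $z_l$ be $g_{o_l}$ times the gain of $C_l$ from $w$ to $o_l$. A tap on $C_l$ at $x$ then imposes $\val{o_lx}=z_l\val{wx}$. As functions of $p(v_l)$, the two minors which define this gain are affine and vanish on distinct intersecting hyperplanes. This gives (b).

We evaluate expressions in \emph{registers}. A register is a new child $r$ of $w$, and its \emph{value} is $\val{rw}$. We use five operations. Each equality in them is an instance of (\ref{eq:step}) unless another source is named.

\smallskip\noindent\emph{Zero.} Create a register and join it to $w$ by an edge. Its value is $0$.

\smallskip\noindent\emph{Read.} Given distinct children $u,u'$ of $w$, create a register $r$ and then a child $m$ of $u$. Impose $\val{uu'}=\val{mu'}=\val{mw}$ and (\ref{eq:chain}). The value of $r$ is $\val{uu'}$.

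\smallskip\noindent\emph{Multiply.} Given a register $s$ and an index $l$, create a child $u$ of $w$ and impose $\val{sw}=\val{su}=\val{wu}$. Attach a tap to $C_l$ at $u$, and then read $\val{o_lu}$. The resulting register has value $z_l\val{sw}$.

\smallskip\noindent\emph{Add.} Given distinct registers $s,s'$, create a register $r$ and then two children $m,m'$ of $r$. Attach an adder with $(a_1,a_2,a_3,x)=(r,m,m',w)$, and use its coupling as the specified coupling of both $m$ and $m'$. The equation of the adder becomes $\val{rw}=\val{mw}+\val{m'w}$. Impose $\val{mw}=\val{sw}$ and $\val{m'w}=\val{s'w}$ by two chains of the form (\ref{eq:chain}).

\smallskip\noindent\emph{Compare.} Given distinct registers $s,s'$, create a child $u$ of $w$ and impose $\val{sw}=\val{su}=\val{wu}=\val{s'u}=\val{s'w}$.

\smallskip
Rearrange each equation of $\E$ so that both sides are sums, possibly empty, of terms of the form $z_{l_1}\cdots z_{l_k}y_{ij}$. Evaluate the two sides in registers and compare them. This defines $H$ in polynomial time, and (G1) holds by construction.

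It remains to prove (c), which includes (G2). Let $p^0$ be as in (c). The vertex set of the tree, and that of each attached coupling, adder and tap, omits at least one of $v_{n-1},v_n$. Hence $p^0$ is generic on each of these sets. In particular, all gains are continuous and nonzero at $p^0$.

Let $p^\nu$ and $q^\nu$ be as in the definition of extendability. Put $q^\nu=p^\nu$ on $w,o_1,\dots,o_n$. Running through the operations assigns a target value of $\Delta$ to every pair of tree vertices which occurs in them. These targets tend to zero. They satisfy all of the imposed equations, the comparisons being consistent because $\E$ holds.

Each tree vertex created by an operation lies in at most three of these pairs whose other vertex was created earlier. We can therefore attain all targets by placing the tree vertices in order of creation, using (F2). We then extend over the couplings and adders by Lemma \ref{lem:small}, and finally over the taps by Lemma \ref{lem:tap}.
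\end{proof}

\section{Globally linked pairs}\label{sec:linked}

We can now prove Theorems \ref{thm:main} and \ref{thm:poly}. The side constraints will reduce the problem to two equations in two real unknowns.

\begin{proof}[{\bf Proof of Theorem \ref{thm:poly}}]
Let the variables of $P$ be $z_1,\dots,z_{n-2}$ and put $Q=z_{n-1}^2z_n^2P$. Apply Theorem \ref{thm:linear}, with $h=5$, to the system
\begin{equation}\label{eq:system}
\begin{gathered}
y_{15}+y_{25}=0,\qquad y_{35}+y_{45}=0,\\
y_{13}+y_{14}+y_{23}+y_{24}=0,\qquad y_{34}=Qy_{12}.
\end{gathered}
\end{equation}
Form $G=(V,E)$ from $H$ by adding a complete graph on $d-1$ new vertices and joining each of them to $x_1,\dots,x_5$. We refer to the affine span of the new vertices as the \emph{axis}.

Let $p$ be generic, and let $q$ give the same lengths as $p$ to the new edges. After an isometry, $q$ agrees with $p$ on the new vertices and on $x_5$. Each $q(x_i)$ then lies on the circle obtained by rotating $p(x_i)$ about the axis. Project along the axis onto the orthogonal plane, taking the image of the axis as origin. Let $\bar p_i,\bar q_i$ be the images of $p(x_i),q(x_i)$. Then
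\[
\|\bar q_i\|=\|\bar p_i\|\quad\text{and}\quad\Delta(x_ix_j)=2(\bar p_i\cdot\bar p_j-\bar q_i\cdot\bar q_j).
\]
Choose orthonormal coordinates in this plane with $\bar p_5$ on the first coordinate line, and write
\begin{align*}
g_1\bar p_1+g_2\bar p_2&=(\sigma,s),& g_3\bar p_3+g_4\bar p_4&=(\tau,t),\\
g_1\bar q_1+g_2\bar q_2&=(\sigma',s'),& g_3\bar q_3+g_4\bar q_4&=(\tau',t').
\end{align*}
The $g_i$ do not depend on the axis, so genericity gives $s,t\neq0$. We have $y_{12}=s^2-s'^2$ when $\sigma'=\sigma$, and (\ref{eq:system}) is equivalent to
\begin{equation}\label{eq:reduced}
\sigma'=\sigma,\qquad\tau'=\tau,\qquad s't'=st,\qquad t'^2-t^2=Q(s'^2-s^2).
\end{equation}
Multiplying the last equation by $s'^2$ and using the third, we obtain
\[
(s'^2-s^2)(Qs'^2+t^2)=0 .
\]

Suppose that $P$ is nonnegative. If $q$ is equivalent to $p$, then (\ref{eq:system}) holds by Theorem \ref{thm:linear}(a). Since $Qs'^2+t^2>0$, we have $s'^2=s^2$ and hence $\Delta(x_1x_2)=0$. Thus $\{x_1,x_2\}$ is globally linked.

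Now suppose that $P$ takes a negative value. Our gadgets can only be extended locally, so we first find a realisation $p^0$ at which the two roots $s^2$ and $-t^2/Q$ coincide. By Theorem \ref{thm:linear}(b), we can choose $p^0$ generically on $V-v_n$ so that $P(z_1,\dots,z_{n-2})<0$. There is then a nonzero real value of $z_n$ for which
\begin{equation}\label{eq:fold}
t^2+Qs^2=0 .
\end{equation}
This value confines $p^0(v_n)$ to a hyperplane, and we choose a generic point of it. The field $\bQ(p^0)$ has transcendence degree $d|V|-1$. Equation (\ref{eq:fold}) also confines $p^0(v_{n-1})$ to a hyperplane which is algebraic over the coordinates of the other vertices. Hence the restriction of $p^0$ to $V-v_{n-1}$ is generic as well. By Theorem \ref{thm:linear}(c), $H$ is extendable at $p^0$.

Take generic realisations $p^\nu\to p^0$. For each of them, let $s'$ be the square root of $-t^2/Q$ nearest to $s$, and put $t'=st/s'$, $\sigma'=\sigma$ and $\tau'=\tau$. These numbers are real and satisfy (\ref{eq:reduced}). Moreover $s'-s$ and $t'-t$ tend to zero by (\ref{eq:fold}).

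At $p^0$ the vectors $\bar p_1,\bar p_2$ are linearly independent, and so are $\bar p_3,\bar p_4$. By the inverse function theorem, we can attain $(\sigma',s')$ and $(\tau',t')$ by moving $x_1,\dots,x_4$ around their circles through angles which tend to zero. We keep $x_5$ and the vertices of the axis fixed. Extendability now gives realisations $q^\nu$ of $G$ which are equivalent to $p^\nu$. The rational function $t^2+Qs^2$ depends on $p(v_n)$, so it is nonzero at the generic point $p^\nu$. Thus $s'^2\neq s^2$ and $\Delta(x_1x_2)\neq0$, and the pair is not globally linked.

Finally, (F1)--(F3) hold in $\bC^d$ by the holomorphic implicit function theorem, so the proofs in Sections \ref{sec:stress}, \ref{sec:linear} and \ref{sec:tap} apply there unchanged. Over $\bC$ we can solve (\ref{eq:fold}) and choose $s'$ as soon as $P(z_1,\dots,z_{n-2})\neq0$. The preceding argument therefore shows that $\{x_1,x_2\}$ is not globally linked in $\bC^d$ for any nonzero $P$.
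\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Given $f_1,\dots,f_m$ as in Theorem \ref{thm:strict}, which we may assume to be nonzero, introduce new variables $t_i$ and put
\[
P=-1+\sum_{i=1}^m(1-t_i^2f_i)^2 .
\]
If $P<0$ at some point, then every $f_i$ is positive there. Conversely, if every $f_i$ is positive, then $t_i=f_i^{-1/2}$ gives $P=-1$. Theorem \ref{thm:poly} now shows that global linkedness is $\forall\bR$-hard.

We next prove membership. Given $G$, $u$ and $v$, let $f$ be the squared edge length map on $\bR^N$, where $N=d|V|$. For an $r\times r$ minor $\mu$ of the rigidity matrix, put
\[
W_\mu=\{(p,q):f(p)=f(q),\ \Delta(uv)\neq0,\ \mu(q)\neq0\}.
\]
We claim that $\{u,v\}$ fails to be globally linked if and only if $\dim W_\mu\geq2N-r$ for some $r$ and $\mu$.

The fibres of the projection of $W_\mu$ onto $p$ have dimension at most $N-r$. If the inequality holds, then the image has dimension $N$ and so contains a generic point. Conversely, suppose that $p$ is generic, $f(q)=f(p)$ and $\Delta(uv)\neq0$. Let $M$ be the Zariski closure of the image of $f$ and put $r=\dim M$. By Sard's theorem, the singular points of $M$ and the critical values of $f$ lie in a proper subvariety of $M$ defined over $\bQ$. This subvariety does not contain $f(p)$. Hence $f$ is a submersion onto $M$ at both $p$ and $q$, and the inequality holds for any $r\times r$ minor with $\mu(q)\neq0$.

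The class $\exists\bR$ is closed under nondeterministic polynomial time reductions, by its characterisation in terms of verification algorithms \cite{EHM}. We may therefore guess $\mu$ and apply Theorem \ref{thm:dim}.
\end{proof}

\section{Reusing a coupling}\label{sec:tap}

In this section we prove Lemma \ref{lem:tap}. A vertex joined to $a_4,\dots,a_{d+2}$ can move on a circle, so it places no constraint on $C$. Its distances to $a_1,a_2,a_3$ still satisfy (\ref{eq:shared}). We take two such vertices and use a second coupling to eliminate $a_3$ from their equations.

\begin{proof}[{\bf Proof of Lemma \ref{lem:tap}}]
Take a new coupling $C'$ whose larger class is $\{b_1,\dots,b_{d+2}\}$, and let $\beta$ be its affine dependence. Join $b_1$ and $b_2$ to $a_4,\dots,a_{d+2}$. Add vertices $e_1,e_2,e_3$, join each of them to $b_4,\dots,b_{d+2}$, and join $e_3$ also to $b_3$. Finally attach the relays
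\begin{gather*}
R(a_1,e_1;\{b_1,b_2,b_3\}),\qquad R(a_2,e_2;\{b_1,b_2,b_3\}),\\
R(a_3,e_3;\{b_1,b_2\}),\qquad R(x,b_3;\{a_1,a_2\}),
\end{gather*}
and denote their gains by $\gamma_1,\gamma_2,\gamma_3,\gamma$. Put $\bar\alpha=(\alpha_1,\alpha_2,\alpha_3)$ and $\bar\beta=(\beta_1,\beta_2,\beta_3)$.

We first verify (G1). Let $M=(m_{ij})$ be the $3\times3$ matrix with $m_{33}=0$ and $m_{ij}=\Delta(a_ib_j)$ otherwise. By Lemma \ref{lem:shared} for $C$, the first two columns of $M$ are orthogonal to $\bar\alpha$. The first three relays and the edge $e_3b_3$ give $\Delta(e_ib_j)=\gamma_im_{ij}$ for all $i,j\leq3$. By Lemma \ref{lem:shared} for $C'$, every row of $M$ is therefore orthogonal to $\bar\beta$. Hence the third column is a linear combination of the first two, and $\alpha_1m_{13}+\alpha_2m_{23}=0$. The last relay gives $m_{i3}=\gamma\Delta(a_ix)$ for $i=1,2$, and the required equation follows.

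We now verify (G2). Let $p^0$ and $p^\nu\to p^0$ be generic. Suppose that $q^\nu$ is given on $V(C)\cup\{x\}$, converges to $p^0$ there, and satisfies the equations of the lemma. Define the third column of $M$ by
\[
m_{13}=\gamma\Delta(a_1x),\qquad m_{23}=\gamma\Delta(a_2x),\qquad m_{33}=0 .
\]
We seek positions for $b_1,b_2$ which preserve their distances to $a_4,\dots,a_{d+2}$ and satisfy
\begin{equation}\label{eq:rows}
\beta_1\Delta(a_ib_1)+\beta_2\Delta(a_ib_2)+\beta_3m_{i3}=0\qquad(i=1,3).
\end{equation}
This is a system of $2d$ equations in $2d$ unknowns, and in the limit it is solved by $p^0$.

To see that its Jacobian is nonsingular, put the origin at $p^0(a_4)$. Let $\pi$ be the orthogonal projection onto the plane perpendicular to the span of $p^0(a_4),\dots,p^0(a_{d+2})$. The distance equations restrict the velocity of $b_j$ to the multiples of a nonzero vector $u_j$ in this plane which is perpendicular to $\pi p^0(b_j)$. On these two velocities, the derivative of (\ref{eq:rows}) has matrix
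\[
\big(-2\beta_j\,u_j\cdot\pi p^0(a_i)\big)_{i=1,3;\ j=1,2}.
\]
It is nonsingular because $u_1,u_2$ and $\pi p^0(a_1),\pi p^0(a_3)$ are both bases of the plane. The implicit function theorem therefore gives positions $q^\nu(b_j)\to p^0(b_j)$ for $j=1,2$.

Put $m_{ij}=\Delta(a_ib_j)$ for $j=1,2$. The first two columns of $M$ are orthogonal to $\bar\alpha$ by Lemma \ref{lem:shared}, and the third is by hypothesis. Thus the second row is a linear combination of the other two. By (\ref{eq:rows}), all three rows are orthogonal to $\bar\beta$.

We can now apply Lemma \ref{lem:free} to $C'$, with $X=\{e_1,e_2,e_3\}$ and $D=\{b_1b_2\}$. We prescribe $\gamma_im_{ij}$ on $e_ib_j$ for $j\leq3$, zero on $e_ib_j$ for $j\geq4$, and the value already determined by $q^\nu$ on $b_1b_2$. This gives realisations $\tilde q^\nu\to p^0$ of $V(C')\cup X$.

Use (F2) to place $b_3$ so that $\Delta(a_ib_3)=m_{i3}$ for $i=1,2$, and so that its distances to $b_1,b_2$ are those in $\tilde q^\nu$. This prescribes four distances, which is allowed since $d\geq4$. By (F3), we can move $\tilde q^\nu$ so that it agrees with $q^\nu$ on $b_1,b_2,b_3$, and use it to define $q^\nu$ on $V(C')\cup X$. The terminals of all four relays now satisfy their equations, and Lemma \ref{lem:small} completes the extension.
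\end{proof}

\section{Realisation numbers}\label{sec:count}

We now let $d\geq2$, work over $\bC$, and prove Theorem \ref{thm:count}. Permanents are known to give upper bounds on realisation numbers \cite{BES}, but solutions at infinity can make these bounds strict. We use long paths to separate the permanent from the correction. Base points of moving curves were used in a related way in \cite{GEL}.

Let $F$ be a cubic bipartite graph with classes $U,W$ of size $n$ and with $m=3n$ edges. Let $k\geq3$. We build a graph $G_k$, starting from a copy of $K_d$. A \emph{pivot} is a new vertex joined to all of this $K_d$, and a \emph{crank} is a new vertex joined to $d-1$ new pivots.
\begin{itemize}
\item For each $u\in U$, add a crank $x_u$.
\item For each $w\in W$, add a crank $x_{w,e}$ for each of the three edges $e$ at $w$. Add a vertex $y_w$ joined to these cranks and to $d-2$ new pivots.
\item For each edge $e=uw$, add a path of length $k$ from $x_u$ to $x_{w,e}$ whose internal vertices are new cranks.
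\end{itemize}

The graph $G_k$ has $d|V(G_k)|-\binom{d+1}{2}$ edges. Consider an infinitesimal motion of a generic realisation which fixes the $K_d$, and hence the pivots. Each crank has one velocity parameter. The path of $e=uw$ makes the velocity of $x_{w,e}$ a multiple of that of $x_u$. These multipliers are algebraically independent over the coordinates of the end cranks, the vertices $y_w$ and their pivots, since each varies with the pivots of an internal crank. Each $y_w$ imposes one linear relation, with nonzero coefficients, on its three cranks. The resulting $n\times n$ system is nonsingular because $F$ has a perfect matching. Thus $G_k$ is minimally rigid.

Fix generic positions for the pivots and generic squared lengths for all edges incident to the cranks and the vertices $y_w$. We refer to these as the \emph{data}. Let $N_k$ be the number of ways to place the cranks and the vertices $y_w$. Each pivot has two positions relative to the $K_d$, and every choice is generic. If there are $j$ pivots, then $c_d(G_k)=2^{j-1}N_k$. It therefore suffices to study $N_k$.

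Each crank moves on a complex circle
\[
x(z)=o+zf+\rho z^{-1}f',\qquad z\in\bC^*,
\]
where $f,f'$ are isotropic vectors with $f\cdot f'=1/2$ which span the plane perpendicular to the affine span of its pivots. When $d=2$ we use the same $f,f'$ for all cranks. We let $z$ range over $\bP^1$ and call the values $0,\infty$ \emph{improper}.

An edge between two cranks defines a curve of bidegree $(2,2)$ in $\bP^1\times\bP^1$. Expanding its equation gives the following facts.
\begin{itemize}
\item The curve contains no fibre of either projection.
\item If the first crank is improper and the second is proper, then the second lies on one of the hyperplanes $f\cdot(y-o)=0$, $f'\cdot(y-o)=0$ of the first.
\item Both cranks can be improper only when $d=2$, and then only at $(0,0)$ and $(\infty,\infty)$. Both projections are unramified at these two points.
\end{itemize}
The two hyperplanes of a crank depend only on its pivots, and move with them under translation. Hence they contain no point defined over a field over which those pivots are generic.

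Consider one path, with crank parameters $z_0,\dots,z_k$ and squared edge lengths $\lambda_1,\dots,\lambda_k$. Its equations define a curve $\Gamma\subseteq(\bP^1)^{k+1}$, which is finite of degree $2^k$ over each coordinate. The set $\Gamma^\circ$ on which all parameters are proper is dense in $\Gamma$, and is smooth by Sard's theorem. Let $K$ be the algebraic closure of the field generated by all data except $\lambda_1,\dots,\lambda_k$ and the data of the internal cranks of this path.

\begin{lem}\label{lem:path}
Let $(z_0,\dots,z_k)\in\Gamma$.
\begin{enumerate}
\item[(a)] If some $z_i$ is proper, then $(z_0,z_k)$ is not defined over $K$.
\item[(b)] If $z_0,z_k$ are proper and some $z_i$ is improper, then $z_0,z_k$ are algebraically independent over $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $(z_0,z_k)$ is defined over $K$. If $z_{i-1}$ and $z_i$ are both proper, then working inwards from the two ends shows that they are algebraic over the data other than $\lambda_i$. They determine $\lambda_i$, a contradiction. Hence the neighbours of a proper $z_i$ are improper. Since $k\geq3$, one of these neighbours is an internal crank. The value $z_i$ either lies in $K$ or is determined up to finitely many choices by its other neighbour. So crank $i$ cannot lie on a hyperplane of that internal crank, again a contradiction.

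(b) Suppose that $z_1$ is proper. Working outwards from an improper parameter shows that $z_1,\dots,z_k$ are algebraic over the data other than $\lambda_1$. Since $z_0,z_1$ determine $\lambda_1$, the value $z_0$ is transcendental over $K(z_k)$. If instead $z_1$ is improper, then $z_0\notin K$, and $z_0$ is algebraic over $K$ and the pivots of crank $1$. The symmetric statements hold for $z_k$. This proves (b) unless $z_1$ and $z_{k-1}$ are both improper. In that case it follows because cranks $1$ and $k-1$ have independent pivots.
\end{proof}

\begin{lem}\label{lem:leading}
There is a polynomial $R$ of degree $m$ such that $N_k=R(2^k)$ for all $k\geq3$. Its leading coefficient is $4^n$ times the number of perfect matchings of $F$.
\end{lem}

\begin{proof}
For each edge $e$ of $F$, the end parameters $(z_0,z_k)$ map the curve $\Gamma_e$ of its path to $\bP^1\times\bP^1$. We modify this surface to obtain a surface $\Sigma_e$ on which the image has no $K$-point. If $d\geq3$, then no modification is needed, by Lemma \ref{lem:path}(a).

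Let $d=2$. The only $K$-points of the image are $(0,0)$ and $(\infty,\infty)$, and each lies on a single smooth branch. In the basis $f,f'$, a squared distance is the product of the two coordinate differences. Along the branch at $(\infty,\infty)$, the second coordinate of each crank tends to that of its pivot. Hence $z_k-z_0$ tends to a finite limit which is a nonconstant affine function of $\lambda_1$. Blow up $(\infty,\infty)$, and then the infinitely near point given by the direction $z_k=z_0$. The branch meets the second exceptional curve at the point given by this limit, which is not a $K$-point. Treat $(0,0)$ in the same way, using $\rho_k/z_k-\rho_0/z_0$.

In all cases $\Sigma_e$ is independent of $k$. The smooth completion $\bar\Gamma_e$ of $\Gamma_e^\circ$ maps to $\Sigma_e$ with class
\[
2^k(H_e+H_e')-E_e .
\]
Here $H_e,H_e'$ are the classes of the fibres of the parameters at the ends in $U$ and $W$ respectively. The class $E_e$ comes from the exceptional curves and does not depend on $k$.

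Let $Z$ be the variety of placements of the vertices $x_u$, $x_{w,e}$ and $y_w$ when the paths are ignored. It is smooth of pure dimension $n+2n=m$. Choose a smooth projective completion $\bar Z$ on which the end parameters define a morphism $\phi:\bar Z\to\prod_e\Sigma_e$. We make this choice over the algebraic closure of the field generated by the data of $Z$, independently of $k$.

Consider the fibre product of $\bar Z$ and $\prod_e\bar\Gamma_e$ over $\prod_e\Sigma_e$. The image of $\bar\Gamma_e$ has no $K$-point. Imposing the condition for $e$ therefore lowers the dimension of any nonempty subvariety of $\bar Z$ defined over the corresponding field $K$. It follows that the $m$ conditions leave no point of $\bar Z\sm Z$. It also follows that any $m-1$ of them leave a set of dimension at most one. By Lemma \ref{lem:path}(b), the remaining path then has no improper parameter.

The fibre product thus consists of the $N_k$ placements. They are transverse intersections, by Sard's theorem, since the lengths are generic. Hence
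\[
N_k=\deg\,\phi^*\prod_e\big(2^k(H_e+H_e')-E_e\big),
\]
which is a polynomial in $2^k$ of degree at most $m$.

The coefficient of $2^{km}$ is $\deg\phi^*\prod_e(H_e+H'_e)$. Each term in its expansion selects one end of every edge of $F$, and counts the points of $Z$ at which the selected cranks take generic prescribed positions. This count is zero unless each $u\in U$ is selected once and each $w\in W$ twice. That happens exactly when the edges selected at $U$ form a perfect matching. In this case each $y_w$ has $d$ placed neighbours and hence two positions. Each of these gives two positions for its third crank. So every perfect matching contributes $4^n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:count}}]
The graphs $G_3,\dots,G_{m+3}$ have size polynomial in that of $F$. Their realisation numbers determine $R$ by interpolation, and hence the number of perfect matchings of $F$. The result follows from Theorem \ref{thm:match}.
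\end{proof}

\section{Closing Remarks}

1) Inequality (\ref{eq:room}) is an equality when $d=4$. When $d=3$, the same calculation only allows $|X|+|D|\leq1$, which is too little for our gadgets. Our results say nothing about the complexity of global linkedness in $\bR^3$.

2) The hardness in Theorem \ref{thm:main} comes from deciding whether a second solution is real. The construction therefore gives no lower bound on the complexity of global linkedness in $\bC^d$, and it would be interesting to determine that complexity.

3) Theorem \ref{thm:count} concerns complex realisations. We do not know whether all $c_d(G_k)$ realisations of $G_k$ can be real for suitable generic edge lengths. If they can, then the same reduction shows that the maximum number of real realisations is also \#P-hard to compute.

\end{document}
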